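\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\NR{N_{\rm Ry}}

\begin{document}

\title{The size of an optimal reflection-free absorber for wave-packet propagation in long-range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many degrees of freedom a reflection-free absorber needs when it is placed inside an attractive tail $-Z/r^{\alpha}$, $0<\alpha<2$. For propagation up to time $T$, the least number is asymptotically equal to {\it the number of bound states whose classical period is shorter than $T$}. For a Coulomb tail this is $(Z^2T/2\pi)^{1/3}$ per partial wave, in atomic units, at every accuracy $T^{-p}$ with $p>5/6$. The lower bound holds for all dissipative, time-independent absorbers and basis sets, and already for a single generic wave packet. With a smaller constant it holds for all polynomially stable finite-basis schemes, including those based on smooth exterior scaling. The bound is attained by an explicit dissipative absorber, which is independent of the energy, the initial state and the inner potential. The tail need not be analytic.
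\end{abstract}

\maketitle

\section{Introduction}

Complex absorbing potentials (CAPs) are the usual means of propagating a wave packet (WP) of an open system with a finite basis \cite{Muga}. Among them, the CAPs obtained from smooth exterior scaling (SES) \cite{Moiseyev,Riss} are free of reflections when the basis is complete. Shemer, Brisker and Moiseyev \cite{SBM} argued that the SES-CAPs are optimal, and stressed that they can be switched on where the physical potential is still active. They also observed that on a finite grid the slow components of the WP limit the duration $T$ of an accurate calculation. They did not determine how fast the basis has to grow with $T$, or whether another absorber could manage with a smaller one.

Much has been learned since. Infinite-range exterior scaling reaches very high accuracy with few functions in numerical tests \cite{Scrinzi}. When the outer potential vanishes, the number of auxiliary variables need only grow as a power of $\ln T$ \cite{Lubich,Jiang}, and near-optimal complex grids are known for the stationary problem \cite{DGK1}. Polylogarithmic bounds have recently been proved for a broad class of continua with piecewise analytic spectral densities \cite{Huang}. These results do not cover the Rydberg series of an attractive long-range tail. For variable outer media, rational absorbers have been obtained by numerical fitting \cite{Hohage,DGK2,EZ}. Ref.~\cite{DGK2} compares their size with the Nyquist limit, and Ref.~\cite{EZ} leaves open how to make the fit dissipative. To our knowledge, the optimal size of an absorber in a long-range tail has not been determined, even in order of magnitude.

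We address two groups of questions. The first concerns what is possible in principle.

- Can the SES-CAP, or any improvement of it, be accurate in a Coulomb tail with a basis that grows as a power of $\ln T$? (No. Every stable scheme needs at least a constant times $T^{1/3}$ functions.)

- Is there a sharp criterion for optimality? (Yes. One degree of freedom is needed for each bound state whose period is shorter than $T$.)

The second group concerns the construction.

- Can this bound be attained, including its constant? (Yes. All higher Rydberg states and the entire continuum together cost a vanishing fraction of it.)

- Can the optimal absorber be dissipative and independent of the inner problem? (Yes, and it requires no analytic continuation of the potential.)

The physical picture behind these answers is not new. In quantum defect theory the WP amplitude is a sum over classical returns, and levels that are not yet resolved act as a continuum \cite{Alber}. The related regularity of the resolvent at threshold is proved in Ref.~\cite{FS}. Our contribution is the size law, with matching upper and lower bounds. The classical tools that we use are credited where they appear.

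\section{What is an optimal absorber, and how large is it?}
\label{sec:result}

We consider one partial wave, in units where
\be
H=-\frac{d^2}{dr^2}+V(r),\qquad r>0 .
\ee
The potential is real and locally bounded. Near the origin $V=l(l+1)/r^2+V_0$ with $rV_0$ integrable, and the regular boundary condition is imposed. For $r\ge R$ we assume that $V$ is smooth, $V'>0$, and
\be
V\to0,\qquad r^{1+\alpha}V'\to\alpha Z>0\quad(r\to\infty),\qquad
|V^{(j)}|\le C_jr^{-\alpha-j}\quad(j\ge1),
\label{tail}
\ee
where $0<\alpha<2$. A Coulomb tail with centrifugal and polarization terms qualifies once $R$ is large enough. The radius $R$ is kept fixed. Below, $C$ and $c$ are positive constants independent of $T$. We write $X\asymp X'$ if $c\le X/X'\le C$, and $X\sim X'$ if $X/X'\to1$.

For small $E<0$ let $r_E$ be the outer turning point. By Eq.~(\ref{tail}),
\be
E-V(r)\asymp r^{-\alpha}(1-r/r_E),\qquad R\le r< r_E .
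\label{q}
\ee
Dominated convergence then gives the time of a classical round trip as $E\to0$,
\be
\tau(E)=\int_R^{r_E}\frac{dr}{\sqrt{E-V}}\sim BZ^{1/\alpha}|E|^{-1/\beta},\qquad
B=\int_0^1\frac{dx}{\sqrt{x^{-\alpha}-1}},\qquad \beta=\frac{2\alpha}{2+\alpha}.
\label{tau}
\ee
Put $E_T=(BZ^{1/\alpha}/T)^{\beta}$, so that $\tau(-E_T)\sim T$. The semiclassical number of levels below $-E_T$ is
\be
\frac1\pi\int_R^\infty\sqrt{(-E_T-V)_+}\,dr=\frac1{2\pi}\int_{V(R)}^{-E_T}\tau\,dE
\ \sim\ \NR(T)\equiv\frac{\alpha\,TE_T}{\pi(2-\alpha)} .
\label{NRy}
\ee
It is proportional to $T^\gamma$, with $\gamma=1-\beta=(2-\alpha)/(2+\alpha)$.

An {\it absorber of size $N$} consists of a constant $N\times N$ matrix $A$ and a vector $b\in\mathbb C^N$. It replaces the region $r>R$ by $N$ amplitudes $a(t)$, with $a(0)=0$:
\be
\begin{gathered}
i\partial_t\Phi_{CAP}=-\Phi_{CAP}''+V\Phi_{CAP}\qquad(r<R),\\
i\dot a=Aa+b\,\Phi_{CAP}'(R,t),\qquad \Phi_{CAP}(R,t)=b^\dagger a .
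\end{gathered}
\label{absorber}
\ee
These equations arise whenever the outer region, with a CAP added, is represented by $N$ orthonormal basis functions. We allow any $(A,b)$. The absorber is {\it dissipative} if $(A-A^\dagger)/2i\le0$. The generator of Eq.~(\ref{absorber}) on $L^2(0,R)\oplus\mathbb C^N$ is defined by the form $\int_0^R(|\Phi'|^2+V|\Phi|^2)\,dr+a^\dagger Aa$ with the constraint $\Phi(R)=b^\dagger a$. It is a bounded perturbation of a self-adjoint operator. For a dissipative absorber the evolution does not increase the norm.

We consider half collisions. The initial state $\Phi_0$ is normalized, belongs to the domain of $H^2$, and has compact support in $(0,R)$. Let $\varphi(r,z)$ be the regular solution of $H\varphi=z\varphi$, which is entire in $z$ and real for real $z$. We call $\Phi_0$ {\it generic} if
\be
\int\varphi(r,0)\Phi_0(r)\,dr\ne0 .
\label{generic}
\ee
With $\Phi_{exact}(t)=e^{-iHt}\Phi_0$, let $N_{opt}(T,\epsilon)$ be the least size of a dissipative absorber for which
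\be
\max_{0\le t\le T}\|\Phi_{CAP}(t)-\Phi_{exact}(t)\|_{L^2(0,R)}\le\epsilon .
\label{accuracy}
\ee
Our main result is the following.

{\it For every generic $\Phi_0$ and every $p>p_0\equiv(1+\beta)/2$,}
\be
\lim_{T\to\infty}\frac{N_{opt}(T,T^{-p})}{\NR(T)}=1 .
\label{main}
\ee
For $\alpha=1$ we have $B=\pi/2$, $p_0=5/6$ and $\NR=(Z^2T/4\pi)^{1/3}$. In atomic units, where the kinetic energy is $-\frac12d^2/dr^2$, this reads $\NR=(Z^2T/2\pi)^{1/3}$.

We prove more than Eq.~(\ref{main}) in both directions. For the lower bounds we only require that the survival amplitude $S(t)=\langle\Phi_0|\Phi_{exact}(t)\rangle$ is reproduced in the mean by a function $S_N$,
\be
\frac1T\int_0^T|S_N(t)-S(t)|^2dt\le T^{-2p},\qquad p>p_0 .
\label{rms}
\ee

{\bf (A)} {\it Let $\Phi_0$ be generic. Suppose that $S_N=\langle\Phi_0|\Phi_{CAP}(t)\rangle$ for a dissipative absorber of size $N$, or that $S_N=v^\dagger e^{-i{\cal H}t}v$ for a dissipative $N\times N$ matrix ${\cal H}$ and a unit vector $v$. Then Eq.~(\ref{rms}) implies $N\ge(1-o(1))\NR(T)$.}

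{\bf (B)} {\it Let $\Phi_0$ be generic and $S_N=u^\dagger e^{-i{\cal H}t}v$, with an arbitrary $N\times N$ matrix ${\cal H}$. Suppose that $|S_N(t)|\le T^{\nu\lceil t/T\rceil}$ for all $t>0$, with a fixed $\nu\ge0$. Then Eq.~(\ref{rms}) implies}
\be
N\ge(1-o(1))\left(\frac{p-p_0}{p-p_0+1+2\nu}\right)^{\gamma}\NR(T).
\ee

{\bf (C)} {\it For every $p>0$ and all large $T$ there is a dissipative absorber of size $N\le(1+o(1))\NR(T)$, determined by $p$, $T$ and the potential in $r\ge R$, with the following property. For every inner potential and every $\Phi_0$, the error in Eq.~(\ref{accuracy}) is at most $C\,T^{-p}(1+\|H^2\Phi_0\|)$, where $C$ depends only on the potential and $R$.}

Since $p$ is arbitrary in (C), statements (A) and (C) give Eq.~(\ref{main}). In (A) and (B) the matrices and vectors may be tuned to $\Phi_0$ and $T$. The growth condition in (B) holds if $\|u\|\|v\|\le1$ and $\|e^{-i{\cal H}t}\|\le T^\nu$ for $0\le t\le T$. Thus (B) applies to every polynomially stable discretization of an SES Hamiltonian, with or without the auxiliary dc field of Ref.~\cite{SBM}.

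\section{The reflection coefficient of a long-range tail}
\label{sec:refl}

We first show that the tail sends nothing back before the classical return time, and that it does send the wave back at that time. We use the parameters
\be
s=T^\delta,\qquad Y=\Lambda\,\frac{\ln T}{T},
\ee
a small $\eta>0$, and an integer $M$, which is the order of all truncated expansions. The numbers $\eta$ and $\Lambda$ are fixed first, then a small $\delta<\min(\beta/2,\gamma/4)$, then $M$, and finally $T\to\infty$. In particular $Y\ll E_T\ll s^{-2}$. A quantity is called {\it negligible} if it is $O(T^{-Q})$ for any prescribed $Q$, once $M$ is large enough.

Write $z=E+iy$, $q=E-V(r)$ and $k=\sqrt{z-V(r)}$. For any solution of $u''+k^2u=0$, the quantities $J=\Im(\bar uu')$ and ${\cal E}=|u'|^2+q|u|^2$ obey
\be
J'=-y|u|^2,\qquad {\cal E}'=-V'|u|^2-2yJ .
\label{flux}
\ee
For $y>0$ let $\psi$ be the solution that is square integrable at infinity, and let $m=\psi'/\psi$. Its flux is $J=y\int_r^\infty|\psi|^2$, so $\Im m>0$. Also $m'+m^2+k^2=0$.

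The WKB series \cite{Olver} for this Riccati equation is defined by
\be
w_0=ik,\qquad 2w_0w_{n+1}=-w_n'-\sum_{j=1}^nw_jw_{n+1-j}.
\ee
By induction, $w_n/(ik)$ is a real polynomial in the variables $x_j=V^{(j)}/(ik)^{j+2}$, homogeneous of weight $n$ when $x_j$ has weight $j$. Let $w^+=\sum_{n\le M}w_n$, let $w^-$ be the same sum with $k\to-k$, and put $w^+-w^-=2iW$. For $y=0$ and $q>0$ we have $w^-=\overline{w^+}$, so that $W=\Im w^+$ is real.

Suppose that on an interval $[r_1,r_2]$ there is a local length $L(r)$ such that
\be
q\ge2|y|,\qquad |V^{(j)}|\le C_j\,qL^{-j}\quad(j\ge1),\qquad \lambda\equiv L\sqrt q\ \text{ is large}.
\label{wkb}
\ee
Then $x_j=O(\lambda^{-j})$ and $\partial_zx_j=O(\lambda^{-j}/q)$. Hence $w^\pm=\pm ik(1+O(1/\lambda))$, and the residuals $\varrho^\pm=(w^\pm)'+(w^\pm)^2+k^2$ are $O(q\lambda^{-M-1})$. Moreover $\partial_zW=(1+O(\lambda^{-2}))/2k$. Integrating from $E$ to $E+iy$, with $y>0$, gives
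\be
2\Im W=\frac{y}{\sqrt q}\left(1+O(\lambda^{-2}+y/q)\right),\qquad 2\Im W\ge\frac{y}{2\sqrt q}.
\label{ImW}
\ee
The local reflection coefficient is defined by
\be
\Gamma(r,z)=\frac{w^+-m}{m-w^-}.
\ee
It is bounded, because $1+\Gamma=2iW/(m-w^-)$ and $\Im(m-w^-)\ge c\sqrt q$. Differentiation gives
\be
\Gamma'=-2iW\Gamma+\frac{(1+\Gamma)(\varrho^++\Gamma\varrho^-)}{2iW}.
\ee
Since $\Im W\ge0$, it follows that
\be
\Gamma(r_1)=\Gamma(r_2)\exp\Big(2i\int_{r_1}^{r_2}W\,dr\Big)+O\Big(\int_{r_1}^{r_2}\lambda^{-M}\frac{dr}{L}\Big).
\label{Gamma}
\ee

We draw four conclusions from Eq.~(\ref{Gamma}), each uniform in the stated range. In the first three, $q\ge cr^{-\alpha}$ on the interval used. We can then take $L=r$ and have $\lambda\ge cr^{1-\alpha/2}$, so the remainder is negligible when $r_1=s$.

{\it (a) For $E>0$ and $0<y\le E/2$, $\Gamma(s)$ is negligible. If also $E\ge s$, then $\Gamma(R)=O(E^{-M/2})$.}

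Let $r_2\to\infty$. The exponential tends to zero by Eq.~(\ref{ImW}). For the second claim take $r_1=R$ and use $\lambda\ge r\sqrt E$.

{\it (b) For $z=iy$ with $E_T\le y\le s^{-2}$, $\Gamma(s)$ is negligible.}

Take $r_2=cy^{-1/\alpha}\gg s$, with $c$ so small that $q\ge2y$. Then $\int\Im W\,dr\ge cy\,r_2^{1+\alpha/2}\ge cs^{(2-\alpha)/\alpha}$.

{\it (c) For $-E_{(1+3\eta)T}\le E\le2E_T$ and $y=Y$, we have $|\Gamma(s)|\le T^{-\Lambda(1+\eta/2)}$.}

Define $r_2$ by $\int_s^{r_2}dr/\sqrt q=(1+\eta)T$. For $E\ge0$ this point exists, and $q\ge|V|$. For $E<0$ we have $\tau(E)\ge(1+2\eta)T$. By Eq.~(\ref{q}), the region $r<s$ contributes $o(T)$ to $\tau(E)$, and the region $r>(1-\xi)r_E$ contributes $O(\sqrt\xi)\,\tau(E)$. Hence $r_2$ exists and $r_2\le(1-c)r_E$. In both cases $q\ge cr^{-\alpha}$ on $[s,r_2]$.

Next, $q\le CE_T$ for $r\ge E_T^{-1/\alpha}$, and $T\sqrt{E_T}\asymp E_T^{-1/\alpha}$. Therefore $r_2\le CE_T^{-1/\alpha}$ and $q\ge cE_T\gg Y$. By Eq.~(\ref{ImW}) the exponential has modulus $T^{-\Lambda(1+\eta)+o(1)}$, which proves the claim.

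{\it (d) For $-E_{\eta T/2}\le E\le-E_{2T}$ and $Y/2\le y\le2Y$,}
\be
\ln|\Gamma(s)|=-\tau(E)\,y+o(\ln T).
\label{echo}
\ee

Here $r_E^{1+\alpha/2}\asymp T$ and $r_E^{-\alpha}\asymp E_T$. Take $r_2=(1-\xi)r_E$ with $\xi=(\ln T)^{-3}$, and $L=r(1-r/r_E)$. By Eq.~(\ref{q}), the conditions (\ref{wkb}) hold on $[s,r_2]$, with $\lambda\ge cs^{1-\alpha/2}\xi^{3/2}$ and $y/q\to0$. Since $\int dr/L=O(\ln T)$, the remainder in Eq.~(\ref{Gamma}) is negligible. Also $\int_s^{r_2}dr/\sqrt q=\tau(E)+o(T)$. It therefore suffices to show that $|\Gamma(r_2)|\to1$.

For $u=\psi$, Eq.~(\ref{flux}) and $J\ge0$ give
\be
{\cal E}(r_2)\ge\int_{r_2}^\infty V'|\psi|^2dr\ge c\,r_E^{-1-\alpha}\int_{r_2}^{3r_E}|\psi|^2dr .
\ee
For $r\ge2r_E$ we have $(|\psi|^2)''\ge2(V-E)|\psi|^2\ge cr_E^{-\alpha}|\psi|^2$. Multiply this by a smooth step that rises from 0 to 1 on $[2r_E,3r_E]$, and integrate by parts twice. The result is $\int_{3r_E}^\infty|\psi|^2\le Cr_E^{\alpha-2}\int_{2r_E}^{3r_E}|\psi|^2$. Consequently $J(r_2)\le Cyr_E^{1+\alpha}{\cal E}(r_2)$. At $r=r_2$, where $q\asymp\xi r_E^{-\alpha}$, we obtain
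\be
0\le1-\left|\frac{i\sqrt q-m}{m+i\sqrt q}\right|^2\le\frac{4\sqrt q\,J}{\cal E}\le CyT\sqrt\xi\to0 .
\ee
Since $w^\pm=\pm i\sqrt q\,(1+o(1))$ and $|m+i\sqrt q|\ge\sqrt q$, this proves $|\Gamma(r_2)|\to1$.

\section{How does the reflection appear in the interaction region?}
\label{sec:inner}

The WKB series has no small parameter at $r=R$ when the energy is low. We therefore continue inward from $r=s$ with exact solutions. Let $u^\pm(r,z)$ solve $u''+k^2u=0$ with $u^\pm(s)=1$ and $(u^\pm)'(s)=w^\pm(s,z)$. They are analytic in
\be
\Omega=\{z:\ -s^{-2}\le\Re z\le5s,\ \ |\Im z|\le s^{-2}\}.
\ee
In this section $\Gamma$ and $W$ are evaluated at $r=s$, so that $\psi\propto u^++\Gamma u^-$.

For $z\in\Omega$ and $R\le r\le s$ we have $q\ge cs^{-\alpha}$. Eq.~(\ref{flux}) gives $|{\cal E}'|\le(|q'|/q+|y|/\sqrt q\,){\cal E}$, and $\int_R^s|y|\,dr/\sqrt q=o(1)$. Since $q$ is monotone and ${\cal E}(s)\le Cq(s)$, it follows that ${\cal E}(r)\le Cq(r)$. In particular $|u^\pm|\le C$, and the flux changes by only $O(1/s)$ between $s$ and $R$. Thus, at $r=R$,
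\be
|u^\pm|\le C,\qquad |(u^\pm)'|\le C(1+|z|)^{1/2},\qquad \Im\big(\overline{u^+}(u^+)'\big)\ge cs^{-\alpha/2}\ge c/s .
\label{ubounds}
\ee
In particular $|(u^+)'(R)|\ge c/s$.

{\it (a) The response of the outer region.}
Put $G(z)=-1/m(R,z)$ and $G_+(z)=-u^+(R)/(u^+)'(R)$. The function $G_+$ is analytic and $O(s)$ in $\Omega$. The Wronskian $u^-(u^+)'-u^+(u^-)'$ equals $2iW$. Hence, whenever $|\Gamma|\le s^{-2}$,
\be
|G-G_+|=\left|\frac{2W\Gamma}{(u^+)'\,[(u^+)'+\Gamma(u^-)']}\right|_{r=R}\le s^3|\Gamma| .
\label{GG}
\ee
For real $E\in\Omega$, conservation of flux gives
\be
\frac1\pi\Im G_+(E)=|\sigma(E)|^2,\qquad \sigma(z)=\frac{\sqrt{W/\pi}}{(u^+)'(R,z)} .
\label{sigma}
\ee
The function $\sigma$ is analytic in $\Omega$ and $|\sigma|\le s^2$ there.

{\it (b) The survival amplitude.}
Let
\be
g(z)=i\int_0^\infty e^{izt}S(t)\,dt=\langle\Phi_0|(H-z)^{-1}|\Phi_0\rangle .
\ee
The resolvent has the kernel $\varphi(r_<)\psi(r_>)/(\varphi'\psi-\varphi\psi')$. Let $g_+$ be the same matrix element with $\psi$ replaced by $u^+$, and put $D_\pm=\varphi'u^\pm-\varphi(u^\pm)'$. The identity $u^-D_+-u^+D_-=-2iW\varphi$ yields
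\be
h\equiv g-g_+=-\frac{2iW\,F\tilde F}{D_+(D_++\Gamma D_-)}\,\Gamma,\qquad
F=\int\varphi\,\Phi_0\,dr,\quad\tilde F=\int\varphi\,\overline{\Phi_0}\,dr .
\label{h}
\ee

Consider the disc $|z|\le s^{-2}$. There $|D_\pm|\le C$ and $c/s\le|W|\le C$, while $|F\tilde F|\asymp1$ for a generic state. To bound $D_+$ from below, let $(X,X')=(\varphi,\varphi')(R,0)$, which is a real nonzero vector. For any $u$,
\be
|X'u-Xu'|\,|Xu+X'u'|\ge(X^2+X'^2)\,|\Im(\bar uu')| .
\ee
Since $D_+=X'u^+(R)-X(u^+)'(R)+O(s^{-2})$, Eq.~(\ref{ubounds}) gives $|D_+|\ge c/s$. The solutions $u^\pm$ remain bounded on the support of $\Phi_0$. We conclude that $g_+$ is analytic in the disc, and that
\be
|g_+|\le Cs,\qquad\quad c/s\le|h/\Gamma|\le Cs^2\quad\text{whenever }0<|\Gamma|\le s^{-2}.
\label{hbounds}
\ee

\section{How many degrees of freedom are unavoidable?}
\label{sec:lower}

We now prove (A) and (B). The returning wave $h$ winds once around the origin for every resolved Rydberg level. A rational function of degree $N$ can follow at most about $N$ such turns. The counting is the classical alternation argument of approximation theory \cite{Cheney}. Related bounds for rational approximation of a pure delay are given in Ref.~\cite{Baratchart}.

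Choose
\be
\Lambda=p-p_0\ \ \text{for (A)},\qquad \Lambda=p-p_0+1+2\nu\ \ \text{for (B)},\qquad
\eta<\kappa<\kappa_0\equiv\frac{p-p_0}{\Lambda}.
\ee
Let $g_N(z)=i\int_0^\infty e^{izt}S_N(t)\,dt$. We compare $g_N$ with $g$ on the segment
\be
I=\{E+iY:\ -E_{\eta T}\le E\le-E_{\kappa T}\}.
\ee

{\it (a) The returning wave alternates in sign.}
Consider the disc of radius $Y/2$ around a point $E+iY$ of $I$. If $\delta<\Lambda\eta/10$, Eq.~(\ref{echo}) shows that $0<|\Gamma(s)|\le s^{-2}$ in this disc. By Eqs.~(\ref{tau}), (\ref{echo}) and (\ref{hbounds}), the harmonic function $\ln|h(z)|+\tau(E)\Im z$ is bounded there by $3\delta\ln T$ in absolute value. Its gradient at the center is therefore $O(\delta T/\Lambda)$, with an absolute constant. The Cauchy--Riemann equations give
\be
\frac{d}{dE}\arg h(E+iY)=\tau(E)+O(\delta T/\Lambda).
\ee
For small $\delta$ this derivative lies between $\eta T/2$ and $2T$. Let $z_1,\dots,z_n$ be the consecutive points of $I$ at which $h$ is real. They are at least $1/T$ apart, and the signs of $h(z_j)$ alternate. By Eq.~(\ref{NRy}),
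\be
\frac n2=\big[\NR(\kappa T)-\NR(\eta T)\big]\Big(1+O\Big(\frac{\delta}{\Lambda\eta}\Big)\Big),\qquad
|h(z_j)|\ge h_0\equiv T^{-\Lambda\kappa-2\delta}.
\label{count}
\ee
In particular $n\asymp TE_T\asymp T^\gamma$.

{\it (b) The error from $t\le T$ is small at almost all of these points.}
Write $g_N-g=\Delta_1+\Delta_2$, where the two terms come from $t\le T$ and $t>T$. On the line $\Im z=Y$, Plancherel's theorem and Eq.~(\ref{rms}) give $\|\Delta_1\|^2\le2\pi T^{1-2p}$ and $\|\Delta_1'\|\le T\|\Delta_1\|$. As in Gallagher's proof of the large sieve \cite{Gallagher}, we bound $|\Delta_1(z_j)|^2$ by the integral of $T|\Delta_1|^2+2|\Delta_1\Delta_1'|$ over an interval of length $1/T$ centered at $z_j$. Summing over $j$,
\be
\sum_j|\Delta_1(z_j)|^2\le6\pi T^{2-2p}.
\ee
Since $2-\gamma=2p_0$, the fraction of points with $|\Delta_1(z_j)|>h_0/4$ is at most $CT^{-2(p-p_0-\Lambda\kappa-2\delta)}$. This tends to zero for small $\delta$, because $\Lambda\kappa<p-p_0$.

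{\it (c) The same holds for the error from $t>T$.}
In case (B) we sum over the intervals $jT<t\le(j+1)T$, $j\ge1$. This gives $|\Delta_2|\le CT^{1+2\nu-\Lambda}=CT^{-(p-p_0)}=o(h_0)$ on all of $I$.

In case (A) we use dissipativity. It implies that $\Im g_N\ge0$ in the upper half plane, and $-iyg_N(iy)\to1$ as $y\to\infty$. By the Herglotz representation \cite{Teschl}, $S_N(t)=\int e^{-iEt}d\mu_N(E)$ for $t\ge0$, with a probability measure $\mu_N$. Let $\mu_*$ be the sum of $\mu_N$ and the spectral measure of $\Phi_0$. Then $|\Delta_2(z)|\le T^{-\Lambda}\int d\mu_*/|E-z|$ on $I$. The spacing of the $z_j$ implies $n^{-1}\sum_j|E-z_j|^{-1}\le C\ln T/(|E|+E_T)$. Moreover, $\mu_*([-y,y])\le2y\Im[g(iy)+g_N(iy)]$. Splitting the $E$ integral into dyadic shells, we get
\be
\frac1n\sum_j|\Delta_2(z_j)|\le CT^{-\Lambda}\ln^2T\,\Big(1+\max_{E_T\le y\le1}\big(|g(iy)|+|g_N(iy)|\big)\Big).
\label{mean}
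\ee
For $y\ge s^{-2}$ we have $|g(iy)|\le1/y\le s^2$. For $E_T\le y\le s^{-2}$, item (b) of Section~\ref{sec:refl} and Eqs.~(\ref{h}) and (\ref{hbounds}) give $|g(iy)|\le Cs$. For all $y\ge E_T$, the Schwarz inequality gives
\be
|g_N(iy)-g(iy)|\le\frac{T^{1/2-p}}{\sqrt{2y}}+\frac{2e^{-yT}}{y}\le CT^{p_0-p}.
\ee
The right side of Eq.~(\ref{mean}) is thus at most $CT^{2\delta-\Lambda}\ln^2T$. The fraction of points with $|\Delta_2(z_j)|>h_0/4$ is at most $CT^{4\delta-\Lambda(1-\kappa)}\ln^2T$, which tends to zero for small $\delta$.

{\it (d) On $I$, $g_N-g_+$ is rational of degree at most $N+2M$, up to a negligible error.}
By Eq.~(\ref{hbounds}), $g_+$ differs on $I$ from its Taylor polynomial of degree $M$ at $z=0$ by $O(s(s^2E_T)^M)$, which is negligible. For an $N\times N$ matrix, $g_N$ is itself rational of degree at most $N$.

For an absorber, eliminating $a$ from Eq.~(\ref{absorber}) gives the boundary condition $u(R)=-G_Nu'(R)$, with $G_N(z)=b^\dagger(A-z)^{-1}b$. In the resolvent kernel, $\psi$ is then replaced by the solution whose value and derivative at $R$ are $(G_N,-1)$. Therefore
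\be
g_N=\frac{P_1G_N+P_2}{P_3G_N+P_4},\qquad P_3=\varphi'(R,z),\quad P_4=\varphi(R,z),\quad P_1P_4-P_2P_3=F\tilde F ,
\ee
where the $P_j$ are entire and independent of $T$. Divide the numerator and denominator by $(1+|G_N|^2)^{1/2}$. Since the determinant is bounded away from zero, the resulting pair has norm $\asymp1$. Since $|g_N|\le1/Y$ on $I$, the denominator is at least $cY$ in modulus. Replacing each $P_j$ by its Taylor polynomial of degree $M$ therefore changes $g_N$ negligibly, and leaves a rational function of degree at most $N+M$.

We can now combine the four steps. There are polynomials $f_1,f_2$ of degree at most $N+2M$ such that $|f_1/f_2-h|<h_0$ at all but $o(n)$ of the points $z_j$. At these points $\Re(f_1\bar f_2)$ has the sign of $h$. On the line $z=E+iY$ it is a real polynomial in $E$ of degree at most $2N+4M$, and it has at least $n-o(n)$ sign changes. Hence $N\ge(1-o(1))\,n/2$. Letting $\delta\to0$, $\eta\to0$ and $\kappa\to\kappa_0$ in Eq.~(\ref{count}), we obtain
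\be
\liminf_{T\to\infty}\frac{N}{\NR(T)}\ge\kappa_0^{\gamma}.
\ee
This proves (B), and also (A), for which $\kappa_0=1$.

\section{The optimal absorber}
\label{sec:upper}

It remains to prove (C). By Weyl's theory \cite{Teschl}, $G(z)=\int d\mu(E)/(E-z)$, where $\mu\ge0$ is the spectral measure of $H$ on $(R,\infty)$ with a Neumann condition at $R$. The outer region acts on the inner one through the memory kernel $K(t)=\int e^{-iEt}d\mu(E)$. An absorber acts through $K_N(t)=b^\dagger e^{-iAt}b$. We set $Q=p+2$ and construct a dissipative absorber with
\be
\int_0^T|K-K_N|\,dt\le CT^{-Q}.
\label{kernel}
\ee
The kernels add when absorbers are combined block by block, so we may treat different parts of $\mu$ separately.

Choose smooth real functions $\chi_0,\chi_1,\dots$ with $\sum_j\chi_j^2\le1$, and with equality for $E\ge-E_{(1+4\eta)T}$. We take $\chi_0$ supported in $[-E_{(1+3\eta)T},2E_T]$ and $\chi_j$ in $[2^{j-1}E_T,2^{j+1}E_T]$ for $j\ge1$. Let $\bar E_j$ and $\ell_j$ be the center and half-length of the $j$th interval. The functions can be chosen so that $|\chi_j^{(n)}|\le C_n\ell_j^{-n}$. Put $\omega=1-\sum_j\chi_j^2$.

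{\it (a) The resolved levels are kept.}
The measure $\omega\,d\mu$ is carried by eigenvalues $\varepsilon_n\le E\equiv-E_{(1+4\eta)T}$. It is reproduced exactly by the Hermitian block
\be
A=\operatorname{diag}(\varepsilon_n),\qquad b_n=\big[\omega(\varepsilon_n)\,\mu(\{\varepsilon_n\})\big]^{1/2}.
\label{block0}
\ee
To count these levels, impose additional Neumann conditions at $r_E$ and at the points $R(1+\eta)^j<r_E$. This can only increase their number. The region $r>r_E$ then contributes none. Each finite interval contributes at most $1+\pi^{-1}(\text{length})\max\sqrt{E-V}$. Since $E-V$ decreases, the sum is at most $(1+\eta)\pi^{-1}\int_R^{r_E}\sqrt{E-V}\,dr+O(\ln T)$. By Eq.~(\ref{NRy}), the block has size at most
\be
(1+\eta)(1+4\eta)^\gamma(1+o(1))\,\NR(T).
\label{size0}
\ee

{\it (b) The rest of the spectrum is replaced by smooth densities.}
If the $j$th interval lies below $4s$, put $f_j=\chi_j\sigma$, with $\sigma$ from Eq.~(\ref{sigma}). Otherwise it lies above $s$, and we put
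\be
f_j=\chi_j\sigma_\infty,\qquad\sigma_\infty(z)=\frac{\sqrt{W(R,z)/\pi}}{w^+(R,z)} .
\ee
The function $\sigma_\infty$ is analytic and $O(|z|^{-1/4})$ for large $\Re z\ge2|\Im z|$. We show that each $\chi_j^2d\mu$ may be replaced by $|f_j|^2dE$.

For $j\ge1$ we let $y\to0$ in item (a) of Section~\ref{sec:refl}, and use Eq.~(\ref{GG}) and Stieltjes inversion. The measure $\mu$ has a density on $E>0$. It differs from $|\sigma|^2$ negligibly for $E\le4s$, and from $|\sigma_\infty|^2$ by $O(E^{-M/2})$ for $E\ge s$. The total change in $K$ is negligible, uniformly in $t$.

The window $j=0$ contains infinitely many bound states. By Stieltjes inversion it suffices to bound the limits, as $y\to0$, of $\int\chi_0^2\,e^{\pm iEt}(G-G_+)(E+iy)\,dE$ for $0\le t\le T$. We use an almost analytic extension, as in the Helffer--Sj\"ostrand formula \cite{Davies}. The required limits are $X_\pm(0^+)$, where
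\be
X_\pm(y)=\int\sum_{n=0}^M\frac{(iy)^n}{n!}\,(\chi_0^2)^{(n)}(E)\;e^{\pm izt}\,(G-G_+)(z)\,dE,\qquad z=E+iy .
\ee
Differentiate in $y$ and integrate by parts in $E$. The sum telescopes, leaving
\be
X_\pm'(y)=-i\,\frac{(iy)^M}{M!}\int(\chi_0^2)^{(M+1)}(E)\;e^{\pm izt}\,(G-G_+)(z)\,dE .
\ee
For $0<y\le Y$ we have $|G-G_+|\le C/y$ and $|e^{\pm izt}|\le T^\Lambda$. At $y=Y$ we use item (c) of Section~\ref{sec:refl} and Eq.~(\ref{GG}). With $\Lambda=2(Q+4)/\eta$ and $M$ large, this gives
\be
|X_\pm(0^+)|\le CT^\Lambda\left[s^3T^{-\Lambda(1+\eta/2)}+(Y/E_T)^M\right]\le CT^{-Q-1}.
\ee

For the windows that use $\sigma_\infty$, two integrations by parts give
\be
\Big|\int e^{-iEt}|f_j|^2dE\Big|\le C\ell_j^{1/2}(1+\ell_jt)^{-2}.
\ee
The time integral of this bound is $O(\ell_j^{-1/2})$. Hence the sum over windows converges in $L^1(e^{-yt}dt)$ for every $y>0$. This defines $K$ as a locally integrable function, with $G(z)=i\int_0^\infty e^{izt}K\,dt$. It also shows that all windows with $\ell_j>T^{2Q}$ can be dropped, at a cost $O(T^{-Q})$ in Eq.~(\ref{kernel}). Only $O(\ln T)$ windows remain.

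{\it (c) Each smooth density is produced by a small dissipative block.}
Fix a remaining window and omit its index. With $x=(E-\bar E)/\ell$, the rational functions
\be
e_n(E)=\frac{1}{\sqrt{\pi\ell}}\,\frac1{x+i}\left(\frac{x-i}{x+i}\right)^n,\qquad n\in\mathbb Z,
\ee
form the well-known orthonormal basis of $L^2(\mathbb R)$ associated with the Laguerre functions \cite{Weideman}. We expand the amplitude $f$, rather than the density $|f|^2$, so that positivity survives the truncation.

Under the substitution $(x-i)/(x+i)=e^{i\vartheta}$, the numbers $\langle e_n|f\rangle$ become the Fourier coefficients of $\sqrt{\pi\ell}\,(x+i)f$. The function $f$ is supported in $|x|\le1$. Cauchy's estimates for $\sigma$ and $\sigma_\infty$ give $|\partial_x^nf|\le C_ns^{2+3n}$. Thus $|\langle e_n|f\rangle|\le C\sqrt\ell\,s^2(s^3/|n|)^M$. Keeping only $|n|\le d\equiv\lceil s^4\rceil$ therefore changes $|f|^2$ negligibly in $L^1$. A common shift of the indices does not affect the modulus, so the truncated density equals $|\sum_{n=0}^{2d}b_ne_n|^2$, with
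\be
b_n=\langle e_{n-d}|f\rangle,\qquad 0\le n\le2d .
\label{bn}
\ee

For $t\ge0$ put $U_{nn'}(t)=\int\bar e_n\,e^{-iEt}e_{n'}\,dE$. This depends only on $n'-n$. Closing the contour in the lower half plane shows that it vanishes for $n'<n$. For $|\zeta|<1$ the same contour gives
\be
\sum_{n\ge0}\zeta^nU_{0n}(t)=\frac{e^{-i\bar Et}}{\pi}\int\frac{e^{-i\ell xt}\,dx}{(x-i)\,[x+i-\zeta(x-i)]}
=\exp\Big(-i\bar Et-\ell t\,\frac{1+\zeta}{1-\zeta}\Big).
\ee
Substituting for $\zeta$ the nilpotent upper shift matrix of size $2d+1$, we find that $(U_{nn'})_{0\le n,n'\le2d}=e^{-iAt}$, where
\be
A=\bar E-i\ell\begin{pmatrix}1&2&\cdots&2\\&1&\ddots&\vdots\\&&\ddots&2\\&&&1\end{pmatrix}.
\label{block}
\ee
The Fourier transform of the truncated density is therefore exactly $b^\dagger e^{-iAt}b$. The block is dissipative, because $(A-A^\dagger)/2i$ is $-\ell$ times the matrix whose entries are all 1.

The absorber is the direct sum of the block (\ref{block0}) and the blocks defined by Eqs.~(\ref{bn}) and (\ref{block}). It satisfies Eq.~(\ref{kernel}). The triangular blocks have total size $O(T^{4\delta}\ln T)=o(\NR(T))$, so Eq.~(\ref{size0}) also bounds the size of the whole absorber.

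{\it (d) The error in the wave packet.}
Let $\phi(t)=\Phi_{exact}'(R,t)$. Since $V$ is bounded near $R$, we have $|u'(R)|\le C(\|u\|+\|Hu\|)$ for all $u$ in the domain of $H$. Hence $\phi$ is continuously differentiable, $\phi(0)=0$, and $|\phi|+|\dot\phi|\le C(1+\|H^2\Phi_0\|)$. For $r\ge R$, the Laplace transform of $\Phi_{exact}$ is a multiple of $\psi$. By the definition of $G$, this means that $\Phi_{exact}(R,t)=-i\int_0^tK(t-t')\phi(t')\,dt'$.

Let $\tilde a$ solve $i\,d\tilde a/dt=A\tilde a+b\phi$ with $\tilde a(0)=0$. The mismatch at the boundary is
\be
\Delta(t)\equiv b^\dagger\tilde a(t)-\Phi_{exact}(R,t)=-i\int_0^t(K_N-K)(t')\,\phi(t-t')\,dt',
\ee
and the same formula holds for $\dot\Delta$ with $\dot\phi$ in place of $\phi$. Take a smooth function $\theta(r)$ that vanishes near the origin and equals 1 near $R$. The pair $(\Phi_{exact}+\Delta\theta,\tilde a)$ satisfies Eq.~(\ref{absorber}) and its initial condition, except for a source $i\dot\Delta\theta+\Delta(\theta''-V\theta)$ in the first line. Since the evolution does not increase the norm, Duhamel's formula gives, for $T\ge1$,
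\be
\max_{0\le t\le T}\|\Phi_{CAP}-\Phi_{exact}\|_{L^2(0,R)}\le CT\,(1+\|H^2\Phi_0\|)\int_0^T|K-K_N|\,dt .
\ee
Here $C$ depends only on the potential and $R$. For each fixed $\eta$, the integral is at most $T^{-p-1}$ when $T$ is large, by Eq.~(\ref{kernel}). Letting $\eta$ decrease to zero sufficiently slowly with $T$ in Eq.~(\ref{size0}) completes the proof of (C), and of Eq.~(\ref{main}).

\section{Concluding remarks}

For half collisions in an attractive tail $-Z/r^\alpha$ we have shown the following.
(1) The optimal dissipative absorber has $(1+o(1))\NR(T)$ degrees of freedom, which is $(Z^2T/2\pi)^{1/3}$ to leading order for a Coulomb tail in atomic units.
(2) This leading term is the same for all accuracies $T^{-p}$ with $p>p_0$, and it does not depend on $R$, on the angular momentum or on the inner potential.
(3) The difficulty with slow components noted in Ref.~\cite{SBM} has a part that no stable, time-independent scheme can remove. It comes from the components that physically return, and it forces the growth $T^{(2-\alpha)/(2+\alpha)}$.
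(4) The optimum is reached by keeping the resolved levels and adding small triangular blocks. No nonlinear fit and no complex coordinate is involved.
(5) In the Coulomb case, a grid of fixed spacing that contains the orbit of period $T$ has of order $T^{2/3}$ points. A mapped grid \cite{Fattal} with one point per half wavelength at zero energy has $(4/\pi)\NR(T)$ points in the same region, before any absorbing layer is added. The absorber constructed here is asymptotically smaller than both.

These results are asymptotic and concern one particle with a time-independent Hamiltonian. We have not optimized the lower-order terms or tested the construction numerically, and we make no optimality claim for $p\le p_0$.

\end{document}
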